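\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}

\title{Embeddings of Finite Dimensional Simple Algebras\\ Graded by an Arbitrary Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any group and $\KK$ an algebraically closed field of any characteristic. We prove that a finite dimensional $G$-simple algebra $A$ has a graded embedding in a finite dimensional $G$-simple algebra $B$ iff $Id_G(B)\subseteq Id_G(A)$, and we give an equivalent numerical condition. David proved this for abelian groups in characteristic zero. We also treat semisimple $A$ and arbitrary $B$, with a sharp condition on the characteristic. The proofs rest on a description of the simple algebras that satisfy the identities of a given finite dimensional algebra with any finite set of multilinear operations. This description also yields embedding theorems for Grassmann envelopes, algebras with involution, semisimple Hopf actions, Lie algebras and Jordan algebras.
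\end{abstract}

\section{Introduction}

Let $G$ be a group and let $A=\bigoplus_{g\in G}A_g$ be an associative $G$-graded algebra over a field $\KK$. The noncommutative polynomials in graded indeterminates that vanish on all degree preserving assignments in $A$ form an ideal $Id_G(A)$. This ideal does not distinguish $A$ from $A\oplus A$, and over an infinite field it does not distinguish $A$ from its twisted forms. To recover an algebra from its identities, it is therefore natural to take $\KK$ algebraically closed and $A$ finite dimensional and $G$-simple.

For such algebras, equality of the ideals is well understood: $Id_G(A)=Id_G(B)$ forces $A\cong_G B$. This is due to Koshlukov and Zaicev \cite{KZ} for abelian groups, with a restriction on the characteristic, and to Aljadeff and Haile \cite{AH} for arbitrary groups in characteristic zero. Bahturin and Yasumura \cite{BY} obtained it in any characteristic, even for semigroup gradings, from a theorem of Razmyslov \cite{Ra} on algebras of arbitrary signature (see also \cite{SZ}).

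Much less is known about inclusions. The \emph{embedding problem} asks whether $Id_G(B)\subseteq Id_G(A)$ forces a graded embedding $A\hookrightarrow_G B$. Without a grading, the Amitsur-Levitzki theorem gives a positive answer. David \cite{Da} gave a positive answer in characteristic zero when $G$ is abelian, and also for arbitrary $G$ when $B$ is a matrix algebra with an elementary grading. For finite abelian $G$ he further allowed $A$ to be semisimple and $B$ to be any finite dimensional algebra with a unit, embedding $A$ in a large power of $B$. A preprint of de Fran\c{c}a \cite{dF} treats the case of two twisted group algebras, and states the embedding theorem for groups all of whose subgroups are normal, in characteristic zero or prime to the orders of the finite subgroups.

We solve the problem with no condition on the group or on the characteristic. Below, $J_G(B)$ is the largest nilpotent graded ideal of $B$. Recall that each finite dimensional $G$-simple algebra has the form $\KK^\alpha H\otimes M_{\bar s}(\KK)$ for a finite subgroup $H\le G$ (Theorem \ref{thm:structure}).

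\begin{thm}\label{thm:main}
Let $G$ be an arbitrary group and $\KK$ an algebraically closed field of characteristic $p\ge0$. Let $A,B$ be finite dimensional $G$-graded algebras.
\begin{enumerate}
\item For $G$-simple $A$ and $B$, we have $Id_G(B)\subseteq Id_G(A)$ iff $A\hookrightarrow_G B$.
\item For $A=\bigoplus_{i=1}^n\KK^{\alpha_i}H_i\otimes M_{\bar s^{(i)}}(\KK)$ and any $B$, we have $Id_G(B)\subseteq Id_G(A)$ iff $A\hookrightarrow_G(B/J_G(B))^n$.
\item If in part 2 no $|H_i|$ is divisible by $p$ (which is automatic for $p=0$), then $Id_G(B)\subseteq Id_G(A)$ iff $A\hookrightarrow_G B^n$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:simple} turns the conditions of part 1 into finitely many inequalities, which involve double cosets and degrees of projective representations. The exponent $n$ cannot be lowered, as $A=B^n$ shows. The hypothesis in part 3 is sharp too: the conclusion fails for every $G$-simple $A$ that violates it and a suitable $B$ (Example \ref{ex:modular}). Part 1 remains true over finite fields, and has a version over every field (Corollary \ref{cor:fields}).

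David's proof constructs separating identities from standard polynomials. We instead prove a general statement about algebras with any finite set of multilinear operations. Call a class of finite dimensional algebras \emph{closed} if it is closed under isomorphisms, subalgebras, quotients, and Zariski limits of structure constants (Definition \ref{def:closed}).

\begin{thm}\label{thm:closed}
Let $A,B$ be finite dimensional algebras of the same finite signature over an algebraically closed field, with $A$ simple. Then $Id(B)\subseteq Id(A)$ iff $A$ belongs to every closed class that contains $B$.
\end{thm}

Thus the infinite direct products of Birkhoff's theorem can be replaced by limits when the algebra to be reached is simple. Theorem \ref{thm:closed} settles the embedding problem whenever a Wedderburn or Levi decomposition is available. In particular:

\begin{thm}\label{thm:other}
Let $\KK$ be algebraically closed of characteristic $p\ge0$, and let $A,B$ be finite dimensional algebras, both of one of the following kinds:
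\begin{enumerate}
\item associative algebras with involution, $p\neq2$;
\item associative module algebras over a fixed finite dimensional semisimple Hopf algebra, $p=0$;
\item Lie algebras, $p=0$;
\item Jordan algebras, $p\ne2$.
\end{enumerate}
If $A$ is simple as an algebra of this kind, then $A$ embeds in $B$ iff it satisfies all the identities of $B$. Embeddings and identities are understood to involve all the operations.
\end{thm}

Several cases of part 1 were obtained by Gomez Parada \cite{GP}. Section \ref{sec:other} also shows where the embedding theorem stops: it is false for semigroup gradings, for algebras with a derivation, and for involutions in characteristic $2$. In Section \ref{sec:grassmann} we prove it for Grassmann envelopes of graded simple superalgebras in characteristic zero. This is a graded counterpart of Berele's results \cite{Be} on verbally prime algebras.

Theorem \ref{thm:closed} is in the spirit of J\'onsson's lemma and its extension to congruence modular varieties \cite[Chapter 10]{FM}, which place a simple algebra among the quotients of subalgebras of an ultrapower. Our proof adapts Chevalley's argument for extending places. Valuations were used to compare prime ideals of associative PI rings by Bergman and Small \cite{BS}, and the related method of curves is due to Artin and Schelter \cite{AS}. The proof is not constructive: it gives no bound on the degree of an identity that separates $A$ from $B$.

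\section{Preliminaries}

Unless stated otherwise, $\KK$ is algebraically closed of characteristic $p\geq 0$, and $G$ is any group, with identity element $e$. Algebras need not have a unit, and homomorphisms need not preserve one.

\subsection{Graded Algebras}

All $G$-graded algebras are associative. Such an algebra $A$ is \emph{$G$-simple} if $A^2\ne0$ and its only graded ideals are $0$ and $A$. It is a \emph{graded division algebra} if it has a unit $1\neq 0$ and its non-zero homogeneous elements are invertible.

\begin{example}
Let $H\le G$ be finite and let $\alpha\in Z^2(H,\KK^\times)$ be normalized. The twisted group algebra $\KK^\alpha H$ has a basis $V_h$, $h\in H$, with $V_hV_{h'}=\alpha(h,h')V_{hh'}$ and $V_e=1$. It is a graded division algebra. For $\bar s\in G^r$ we write $\KK^\alpha H\otimes M_{\bar s}(\KK)$ for $\KK^\alpha H\otimes M_r(\KK)$ with
\[
\deg(V_h\otimes E_{i,j})=s_i^{-1}hs_j .
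\]
This is the endomorphism algebra of the free graded right $\KK^\alpha H$-module with a basis of degrees $s_1^{-1},\dots,s_r^{-1}$.
\end{example}

We use the graded Wedderburn-Artin theory; see \cite[Chapter 2]{NV} and \cite[Theorems 2.6 and 2.13]{EK}, and \cite{BSZ} for the non-modular case.

\begin{thm}\label{thm:structure}
Let $C$ be a finite dimensional $G$-graded algebra over any field.
\begin{enumerate}
\item $C/J_G(C)$ is a finite direct sum of $G$-simple algebras.
\item If $C$ is $G$-simple, then $C\cong_G\End_D(W)$, where $D$ is a finite dimensional graded division algebra and $W$ is a finite dimensional graded right $D$-module. In particular $C$ has a unit, of degree $e$.
\item If the field is algebraically closed, then $D$ is a twisted group algebra of a finite subgroup, so that a $G$-simple $C$ has the form $\KK^\alpha H\otimes M_{\bar s}(\KK)$.
\end{enumerate}
\end{thm}

A graded homomorphism $C\to\End_D(W)$ is the same as a structure of a graded $(C,D)$-bimodule on the graded $D$-module $W$. Graded $D$-modules have homogeneous bases, and their graded submodules have graded complements. This has two consequences.
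\begin{enumerate}
\item[(M1)] Every graded subquotient of $W$ is isomorphic to a graded direct summand of $W$.
\item[(M2)] If $D=\KK^\beta N$, then a graded $D$-module $M$ is isomorphic to a graded direct summand of $W$ iff $\dim M_x\le\dim W_x$ for all $x\in G$. It is isomorphic to $W$ iff equality always holds.
\end{enumerate}
For (M2), note that $\dim M_x$ counts the basis elements with degree in $xN$, and that the degree of a basis element can be moved freely within its coset.

We shall use without comment that idempotents lift along surjections of finite dimensional associative algebras.

\begin{lem}\label{lem:basic}
Let $C$ be a finite dimensional $G$-graded algebra over any field.
\begin{enumerate}
\item If $C_e$ contains no non-zero idempotent, then $C$ is nilpotent.
\item If $C$ is $G$-simple and $a_1,\dots,a_q\in C$ are non-zero and homogeneous, then $a_1c_1a_2\cdots c_{q-1}a_q\ne0$ for some homogeneous $c_i\in C$.
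\end{enumerate}
\end{lem}
\begin{proof}
If $C\ne J_G(C)$, then the unit of $C/J_G(C)$ lifts to a non-zero idempotent of $C_e$. This proves part 1. In part 2 we have $1\in Ca_1C$, so $a_1Ca_2\ne0$, and we conclude by induction.
\end{proof}

\subsection{Operations and Identities}\label{sec:omega}

A \emph{finite signature} is a finite set $\Omega$ of symbols, each with an arity $\ell\ge1$. An \emph{$\Omega$-algebra} over a commutative $\KK$-algebra $\OO$ is an $\OO$-module with an $\OO$-multilinear operation of the given arity for each $\omega\in\Omega$. An \emph{ideal} is a submodule which contains $\omega(c_1,\dots,c_\ell)$ whenever it contains one of the $c_i$. An $\Omega$-algebra over a field is \emph{simple} if it has no ideals other than $0$ and itself, and some operation of arity at least $2$ is non-zero. We write $Id(C)$ for the set of identities of $C$ with coefficients in $\KK$.

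If $A$ is simple and finite dimensional over $\KK$, then $A\otimes k$ is simple for every field $k\supseteq\KK$. Indeed, the ideals of $A$ are the subspaces invariant under the operators $\omega(a_1,\dots,-,\dots,a_\ell)$, and by Burnside's theorem these operators and the identity generate $\End_\KK(A)$.

Let $\Alg_n$ be the affine space of all $\Omega$-algebra structures on $\KK^n$; its coordinates are the structure constants. Evaluating a polynomial $f$ at generic elements and collecting coefficients gives polynomial equations on $\Alg_n$. Since $\KK$ is infinite, they define the set of structures that satisfy $f$. If the structure constants of an algebra which is free over $\OO$ satisfy these equations, then that algebra satisfies $f$.

Following \cite{BY}, we regard gradings as operations. Fix a finite set $S\subseteq G$ and let $\Omega_S$ consist of the multiplication and the projections onto the components of degree $g\in S$. The $G$-graded algebras with support in $S$ are exactly the $\Omega_S$-algebras satisfying certain multilinear identities. Their subalgebras, ideals and homomorphisms as $\Omega_S$-algebras are the graded ones.

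Given an $\Omega_S$-polynomial $f(x_1,\dots,x_r)$, let $\tilde f$ be its value in the free $G$-graded algebra at $x_i=\sum_{g\in S}x_{g,i}$. For a graded algebra $C$ with support in $S$ we have $f\in Id(C)$ iff $\tilde f\in Id_G(C)$. Hence, if $S$ contains the supports of $A$ and $B$, then
\begin{equation}\label{eq:translate}
Id_G(B)\subseteq Id_G(A)\quad\Longrightarrow\quad Id(B)\subseteq Id(A)\ \text{ as $\Omega_S$-algebras.}
\end{equation}

\section{Simple Algebras Satisfying the Identities of a Finite Dimensional Algebra}

In this section a finite signature $\Omega$ is fixed, and ``algebra'' means $\Omega$-algebra.

\begin{defn}\label{def:closed}
A class $\XX$ of finite dimensional $\KK$-algebras is \emph{closed} if it is closed under isomorphisms, subalgebras and quotients, and for every $n$ the set $\XX_n\subseteq\Alg_n$ of structures belonging to $\XX$ is Zariski closed.
\end{defn}

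The finite dimensional algebras satisfying the identities of $B$ form a closed class, which gives one direction of Theorem \ref{thm:closed}. For the other direction we write $A$ as a quotient of an algebra of generic elements of $B$. We then enlarge the scalars of that algebra to a valuation ring without losing the quotient $A$, and show that reduction modulo the maximal ideal does not leave a closed class.

\subsection{Part 1 - Finding a valuation ring}

\begin{lem}\label{lem:chevalley}
Let $C$ be an algebra over a field $L\supseteq\KK$, let $R\subseteq C$ be a $\KK$-subalgebra, and let $I$ be an ideal of $R$ such that $A=R/I$ is simple and finite dimensional. Then there is a valuation ring $\OO\supseteq\KK$ of $L$, with maximal ideal $\mm$ and residue field $k$, such that $A\otimes k$ is a quotient of $\Lambda/\mm\Lambda$, where $\Lambda=\OO R$.
\end{lem}
\begin{proof}
For a ring $\KK\subseteq\OO\subseteq L$, the set $R\cap\OO I$ is an ideal of $R$ containing $I$, so it is $I$ or $R$. Call $\OO$ \emph{good} if $R\cap\OO I=I$. The field $\KK$ is good, and so is the union of a chain of good rings. Choose a maximal good ring $\OO$, and put $\Lambda=\OO R$ and $J=\OO I$. Then $J$ is an ideal of $\Lambda$.

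Suppose that $\OO$ is not a valuation ring of $L$, and take $\zeta\in L^\times$ with $\zeta,\zeta^{-1}\notin\OO$. Put
\[
T_m=\sum_{i=0}^m\zeta^iJ,\qquad T'_n=\sum_{j=0}^n\zeta^{-j}J .
\]
Each of $R\cap T_m$ and $R\cap T_n'$ is an ideal of $R$ containing $I$, hence equals $I$ or $R$. Neither $\OO[\zeta]$ nor $\OO[\zeta^{-1}]$ is good, so there are least $m$ and $n$ with $R\subseteq T_m$ and $R\subseteq T'_n$. Both are positive because $\OO$ is good. Exchanging $\zeta$ and $\zeta^{-1}$ if necessary, we assume $m\ge n$.

Since $A$ is simple, there are an operation $\omega$ of arity $\ell\ge2$ and $r_1,\dots,r_\ell\in R$ with $r=\omega(r_1,\dots,r_\ell)\notin I$. Write $u*v=\omega(u,v,r_3,\dots,r_\ell)$ and
\[
r_1=\sum_{i=0}^m\zeta^ia_i,\qquad r_2=\sum_{j=0}^n\zeta^{-j}b_j,\qquad a_i,b_j\in J .
\]
Expanding $r=r_1*b_0+r_1*(r_2-b_0)$ gives
\[
r=r_1*b_0+\sum_{i=0}^{m-1}\zeta^i\,\bigl(a_i*(r_2-b_0)\bigr)+\sum_{j=1}^n\zeta^{m-j}\,(a_m*b_j).
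\]
The elements $r_1*b_0$, $a_i*(r_2-b_0)$ and $a_m*b_j$ all lie in $J$, and $0\le m-j\le m-1$. So $r\in T_{m-1}$. Thus $R\cap T_{m-1}\ne I$, which means $R\subseteq T_{m-1}$. This contradicts the choice of $m$, so $\OO$ is a valuation ring.

The algebra $\Lambda/J$ is a quotient of $A\otimes\OO$, so it is a finitely generated $\OO$-module. It is non-zero because $\OO$ is good. By Nakayama's lemma $\Lambda/(J+\mm\Lambda)$ is a non-zero quotient of $A\otimes k$. The latter is simple, so the two are isomorphic.
\end{proof}

\subsection{Part 2 - Reduction modulo the maximal ideal}

Fix a closed class $\XX$. For a field $L\supseteq\KK$, let $\XX(L)$ be the class of finite dimensional $L$-algebras whose structure constants, in some basis, satisfy the polynomial equations of the appropriate $\XX_n$. Then $\XX(\KK)=\XX$.

\begin{lem}\label{lem:extension}
Let $L'\supseteq L\supseteq\KK$ be fields.
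\begin{enumerate}
\item The definition of $\XX(L)$ is independent of the basis, and $\XX(L)$ is closed under subalgebras and quotients.
\item An $L$-algebra $C$ is in $\XX(L)$ iff $C\otimes_LL'\in\XX(L')$.
\item Let $\OO\supseteq\KK$ be a valuation ring of $L$ with residue field $k$, and let $\Gamma$ be an $\OO$-algebra which is free of finite rank. If $\Gamma\otimes_\OO L\in\XX(L)$, then $\Gamma\otimes_\OO k\in\XX(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
A counterexample to part 1 consists of two sets of structure constants and the matrix of an injective or surjective homomorphism between them. It is a solution in $L$ of a finite system of polynomial equations and inequations over $\KK$. By the Nullstellensatz the system has a solution in $\KK$, which is impossible since $\XX$ is closed. Parts 2 and 3 follow from the independence of the basis.
\end{proof}

The algebra $\Lambda$ of Lemma \ref{lem:chevalley} need not be finitely generated as an $\OO$-module, so part 3 is not enough for us. We extend it using two classical facts.
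\begin{enumerate}
\item[(V1)] Every field with a non-archimedean absolute value has a valued extension which is spherically complete and whose absolute value takes all values in $[0,\infty)$; see \cite{Po}.
\item[(V2)] A finite dimensional ultrametric normed space over a spherically complete field has a basis $v_i$ with $\|\sum c_iv_i\|=\max|c_i|\,\|v_i\|$ for all scalars $c_i$; see \cite[\S2.4.4]{BGR}.
\end{enumerate}

\begin{lem}\label{lem:reduction}
Let $\OO\supseteq\KK$ be a valuation ring of finite Krull dimension, with fraction field $L$, maximal ideal $\mm$ and residue field $k$. If $C\in\XX(L)$ and $\Lambda\subseteq C$ is any $\OO$-subalgebra, then $\Lambda/\mm\Lambda\in\XX(k)$.
\end{lem}
\begin{proof}
Replacing $C$ by a subalgebra, we assume $C=L\Lambda=\Lambda\otimes_\OO L$. The module $\Lambda$ is torsion free over a valuation ring, hence flat. We use induction on $\dim\OO$. For $\dim\OO=0$ there is nothing to prove.

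Suppose $\dim\OO=1$, so that $\OO$ is the unit ball of an absolute value on $L$. Take $L'\supseteq L$ as in (V1), with valuation ring $\OO'$ and residue field $k'$. By flatness $\Lambda\otimes_\OO\OO'$ is a subalgebra of $C\otimes_LL'$, and its reduction is $(\Lambda/\mm\Lambda)\otimes_kk'$. By Lemma \ref{lem:extension}(2) we may therefore assume $L=L'$. For $x\in C$ put
\[
\|x\|=\inf\{|c|\;:\;c\in L^\times,\ x\in c\Lambda\}.
\]
This is an ultrametric seminorm. Since $\Lambda$ is a subalgebra, $\|\omega(x_1,\dots,x_\ell)\|\le\prod\|x_i\|$ for every operation $\omega$. Hence $Z=\{x:\|x\|=0\}$ is an ideal, $C/Z\in\XX(L)$ is a normed space, and its closed unit ball $\Gamma$ is an $\OO$-subalgebra.

By (V2), and since $|L|=[0,\infty)$, the space $C/Z$ has an orthogonal basis of vectors of norm $1$. So $\Gamma$ is free over $\OO$ with this basis, and $\mm\Gamma$ is the open unit ball. Lemma \ref{lem:extension}(3) gives $\Gamma/\mm\Gamma\in\XX(k)$. The kernel of the natural homomorphism $\Lambda\to\Gamma/\mm\Gamma$ is $\{x\in\Lambda:\|x\|<1\}$, which equals $\mm\Lambda$ by the definition of the seminorm. Thus $\Lambda/\mm\Lambda$ is a subalgebra of $\Gamma/\mm\Gamma$, and lies in $\XX(k)$.

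Suppose $\dim\OO>1$. Choose a prime $0\ne\pp\ne\mm$, and let $\kappa$ be the fraction field of $\OO/\pp$. Both $\OO_\pp$ and $\OO/\pp$ are valuation rings of smaller dimension containing $\KK$. Induction, applied to $\OO_\pp\Lambda\subseteq C$, gives $\Lambda\otimes_\OO\kappa\in\XX(\kappa)$. By flatness $\Lambda/\pp\Lambda$ is an $\OO/\pp$-subalgebra of $\Lambda\otimes_\OO\kappa$, and a second application of induction gives $\Lambda/\mm\Lambda\in\XX(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\XX$ be a closed class containing $B$, and assume $Id(B)\subseteq Id(A)$. Take bases $a_1,\dots,a_r$ of $A$ and $b_1,\dots,b_n$ of $B$. Let $L=\KK(\xi_{i,j})$ be a field of rational functions in $rn$ variables, and let $R\subseteq B\otimes L$ be the $\KK$-subalgebra generated by the elements $y_i=\sum_j b_j\otimes\xi_{i,j}$. A relation $f(y_1,\dots,y_r)=0$ is an identity of $B$, hence of $A$. So $y_i\mapsto a_i$ defines a surjection $R\to A$.

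Take $\OO$, $k$ and $\Lambda$ from Lemma \ref{lem:chevalley}. Since $\OO\supseteq\KK$, its Krull dimension is at most the transcendence degree $rn$ of $L$ \cite[VI, \S10]{ZS}. By Lemma \ref{lem:reduction} we have $\Lambda/\mm\Lambda\in\XX(k)$. Its quotient $A\otimes k$ is then in $\XX(k)$, and so $A\in\XX$.
\end{proof}

The isomorphism theorem of \cite{Ra} is a special case. Let $\XX$ consist of the algebras of dimension less than $n=\dim B$ and the closure of the $GL_n$-orbit of $B$. Theorem \ref{thm:closed} shows that two simple algebras with the same identities have the same dimension and the same orbit closure, so they are isomorphic.

\subsection{Part 3 - A test for closed classes}

To apply the theorem we need to recognize closed sets. The following is a standard form of curve selection. From now on $\LL$ is an algebraic closure of $\KK((z))$.

\begin{lem}\label{lem:curve}
Let $P$ be a property of points of $\Alg_n$ given by a first order formula in the language of fields, with parameters in $\KK$. Suppose that whenever $\mu\in\Alg_n(\KK[[z]])$ has $P$ over $\LL$, the point $\mu(0)$ has $P$ over $\KK$. Then the $\KK$-points with property $P$ form a Zariski closed set $Y$.
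\end{lem}
\begin{proof}
By the Chevalley-Tarski theorem, $P$ is equivalent, over all algebraically closed fields containing $\KK$, to a finite disjunction of systems of polynomial equations and inequations over $\KK$. Suppose $\mu_0\in\overline Y\setminus Y$. Then $\mu_0$ is in the closure of the locally closed set defined by one of the systems, so it lies on an irreducible curve whose generic point satisfies that system. Completing the normalization of the curve at a point above $\mu_0$ gives $\mu\in\Alg_n(\KK[[z]])$ which has $P$ over $\LL$ and has $\mu(0)=\mu_0$. Then $\mu_0\in Y$, a contradiction.
\end{proof}

\section{Graded Embeddings between Simple Algebras}

Let $A=\KK^\alpha H\otimes M_{\bar s}(\KK)$ and $B=\KK^\beta N\otimes M_{\bar t}(\KK)$. For $g\in G$ put
\[
H_g=H\cap g^{-1}Ng,\qquad \gamma_g(h,h')=\frac{\alpha(h,h')}{\beta(ghg^{-1},gh'g^{-1})}\quad(h,h'\in H_g),
\]
and let $d_g$ be the least dimension of an irreducible representation of $\KK^{\gamma_g}H_g$. By Theorem \ref{thm:structure}, the next result contains part 1 of Theorem \ref{thm:main}.

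\begin{thm}\label{thm:simple}
For any group $G$ and in any characteristic, the following are equivalent.
\begin{enumerate}
\item $A\hookrightarrow_G B$.
\item $Id_G(B)\subseteq Id_G(A)$.
\item There is $g\in G$ such that for all $x\in G$
\[
d_g\cdot\#\{i\;:\;x\in NgHs_i\}\ \le\ \#\{j\;:\;x\in Nt_j\}.
\]
\end{enumerate}
\end{thm}

For abelian $G$, and also for $N=\{e\}$, condition 3 is the one found in \cite{Da}. The implication $(1)\Rightarrow(2)$ is clear. Throughout the proof we write $B=\End_D(W)$, where $D=\KK^\beta N$ has the basis $U_n$, $n\in N$, and $W$ has a $D$-basis with degrees $t_j^{-1}$.

\subsection{Part 1 - From identities to an embedding}

\begin{defn}
A finite dimensional $G$-graded algebra $C$ is \emph{detected by $B$} if for every non-zero idempotent $u\in C_e$ there is a graded homomorphism $\varphi:C\to B$ with $\varphi(u)\ne0$.
\end{defn}

Clearly $B$ is detected by $B$. A $G$-simple algebra detected by $B$ embeds in $B$, since we may take $u=1$. We show that the detected algebras form a closed class.

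\begin{lem}\label{lem:quotients}
Let $B=\End_D(W)$ be a finite dimensional $G$-simple algebra over any field. The class of algebras detected by $B$ is closed under graded subalgebras, finite direct sums and graded quotients.
\end{lem}
\begin{proof}
Only quotients need an argument. Let $C$ be detected by $B$, let $I$ be a graded ideal, and let $\bar u\in(C/I)_e$ be a non-zero idempotent. Lift it to an idempotent $u\in C_e$ with $\dim uCu$ as small as possible. If $v\in uI_eu$ were a non-zero idempotent, then $u-v$ would be a lift with a smaller corner. So $uIu$ is nilpotent by Lemma \ref{lem:basic}(1).

Choose $\varphi:C\to B$ with $\varphi(u)\ne0$, making $W$ a graded $(C,D)$-bimodule. Since $u$ is idempotent and $uW\ne0$, some graded composition factor $M$ of this bimodule has $uM\ne0$. By simplicity $M=CuM$. If $IM\ne0$, then $IM=M$ and
\[
uM=uIM=uICuM\subseteq(uIu)\,uM ,
\]
which is impossible because $uIu$ is nilpotent. Hence $M$ is a graded $(C/I,D)$-bimodule with $\bar uM\ne0$. By (M1), $W\cong M\oplus M'$ as graded $D$-modules. Letting $C/I$ act as zero on $M'$, we obtain a graded homomorphism $C/I\to B$ that does not kill $\bar u$.
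\end{proof}

The next lemma uses reduction of a stable lattice, as in Brauer's modular representation theory.

\begin{lem}\label{lem:limits}
Let $\Lambda$ be a $G$-graded $\KK[[z]]$-algebra which is free of finite rank. If the $\LL$-algebra $\Lambda\otimes_{\KK[[z]]}\LL$ is detected by $B\otimes\LL$, then $\Lambda/z\Lambda$ is detected by $B$.
\end{lem}
\begin{proof}
A non-zero idempotent $\bar u\in\Lambda_e/z\Lambda_e$ lifts, by completeness, to an idempotent $u\in\Lambda_e$. There is a graded $\KK[[z]]$-homomorphism $\varphi:\Lambda\to B\otimes\LL$ with $\varphi(u)\ne0$. Its image lies in $B\otimes L$ for some finite extension $L$ of $\KK((z))$. The integral closure $\OO$ of $\KK[[z]]$ in $L$ is a discrete valuation ring with residue field $\KK$. Let $\mm$ be its maximal ideal.

Let $M$ be the $\OO$-span of $W+\varphi(\Lambda)W$ in $W\otimes L$. It is finitely generated, graded, and stable under $\Lambda$ and $D$. Each $M_x$ is a lattice in $W_x\otimes L$, so it is free of rank $\dim W_x$. Therefore $M/\mm M$ is a graded $(\Lambda/z\Lambda,D)$-bimodule, and by (M2) it is isomorphic to $W$ as a graded $D$-module. This gives a graded homomorphism $\Lambda/z\Lambda\to B$. It does not kill $\bar u$, because $uM$ is a non-zero direct summand of $M$.
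\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:simple}]
Let $S$ be the union of the supports of $A$ and $B$. Let $\XX$ be the class of graded algebras with support in $S$ that are detected by $B$, regarded as $\Omega_S$-algebras. In each dimension, membership in $\XX$ is a first order property of the structure constants. So Lemmas \ref{lem:quotients}, \ref{lem:limits} and \ref{lem:curve} show that $\XX$ is closed. It contains $B$, and by \eqref{eq:translate} and Theorem \ref{thm:closed} it contains $A$. Hence $A\hookrightarrow_GB$.
\end{proof}

\subsection{Part 2 - The numerical condition}

This part is a Mackey type computation with bimodules.

\begin{proof}[Proof of $(1)\Leftrightarrow(3)$ in Theorem \ref{thm:simple}]
We have $\dim W_{x^{-1}}=\#\{j:x\in Nt_j\}$. We first claim that $A\hookrightarrow_GB$ iff there is a non-zero graded unital $(\KK^\alpha H,D)$-bimodule $M$ with
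\begin{equation}\label{eq:bimodule}
\sum_i\dim M_{s_ix^{-1}}\le\dim W_{x^{-1}}\qquad\text{for all }x\in G.
\end{equation}
Given an embedding $\varphi$, put $M_y=\varphi(1\otimes E_{1,1})W_{s_1^{-1}y}$, and let $V_h$ act as $\varphi(V_h\otimes E_{1,1})$. This defines a non-zero graded bimodule. The operator $\varphi(1\otimes E_{i,1})$ maps $M_y$ isomorphically onto $\varphi(1\otimes E_{i,i})W_{s_i^{-1}y}$. The idempotents $\varphi(1\otimes E_{i,i})$ are orthogonal and of degree $e$, so \eqref{eq:bimodule} follows.

Conversely, given $M$, let $A$ act on the space of columns with entries in $M$, where an element of $M_y$ in position $i$ has degree $s_i^{-1}y$. This is a graded $(A,D)$-bimodule. By \eqref{eq:bimodule} and (M2) it is, as a graded $D$-module, a direct summand of $W$. This gives a non-zero graded homomorphism $A\to B$ and proves the claim.

On any bimodule $M$ the operators $T_{(h,n)}m=V_hmU_n^{-1}$ satisfy
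\[
T_{(h,n)}T_{(h',n')}=\frac{\alpha(h,h')}{\beta(n,n')}\,T_{(hh',nn')}.
\]
So a bimodule is the same as a module over the corresponding twisted group algebra $\Theta$ of $H\times N$, and the grading is compatible iff $T_{(h,n)}M_y\subseteq M_{hyn^{-1}}$. For the action $y\mapsto hyn^{-1}$ of $H\times N$ on $G$, the orbit of $g^{-1}$ is $Hg^{-1}N$ and its stabilizer is $\{(h,ghg^{-1}):h\in H_g\}$. The stabilizer spans a subalgebra $\Theta_g\cong\KK^{\gamma_g}H_g$ of $\Theta$. We draw two conclusions.
\begin{itemize}
\item If $M_{g^{-1}}\ne0$, then $\dim M_y=\dim M_{g^{-1}}\ge d_g$ for all $y\in Hg^{-1}N$.
\item If $Z$ is a $\Theta_g$-module of dimension $d_g$, then $M=\Theta\otimes_{\Theta_g}Z$ is a graded bimodule, with $T_{(h,n)}\otimes Z$ in degree $hg^{-1}n^{-1}$. It has $\dim M_y=d_g$ for $y\in Hg^{-1}N$, and $M_y=0$ otherwise.
\end{itemize}
Since $s_ix^{-1}\in Hg^{-1}N$ iff $x\in NgHs_i$, a non-zero $M$ satisfying \eqref{eq:bimodule} exists iff condition 3 holds.
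\end{proof}

The proof shows that $d_g$ depends only on $NgH$. Taking $x=gs_1$ in condition 3 gives $g\in Nt_js_1^{-1}$ for some $j$, so it is enough to test the finitely many elements $g=t_js_1^{-1}$.

\begin{example}
For any finite group $H$, we have $Id_H(\KK H\otimes M_r(\KK))\subseteq Id_H(\KK^\alpha H)$ iff $\KK^\alpha H$ has an irreducible representation of dimension at most $r$. In \cite{Da} the ``only if'' direction is proved for abelian $H$, where in characteristic zero all the irreducible representations have the same dimension and the standard polynomial detects it.
\end{example}

\section{Graded Embeddings in an Arbitrary Finite Dimensional Algebra}

We first pass from $B$ to one of its simple quotients. The argument is David's \cite[Section 5]{Da}; it needs neither a unit nor a finite group.

\begin{lem}\label{lem:component}
Let $A,B$ be finite dimensional $G$-graded algebras with $A$ being $G$-simple and $Id_G(B)\subseteq Id_G(A)$. Then $A\hookrightarrow_GB/J_G(B)$.
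\end{lem}
\begin{proof}
Write $B/J_G(B)=B_1\oplus\dots\oplus B_q$ with $G$-simple $B_j$, and let $J_G(B)^\nu=0$. Here $q\ge1$, since $A$ is not nilpotent. By Theorem \ref{thm:simple} it suffices to find $j$ with $Id_G(B_j)\subseteq Id_G(A)$.

If there is no such $j$, choose homogeneous $f_j\in Id_G(B_j)\setminus Id_G(A)$ in disjoint sets of indeterminates. By Lemma \ref{lem:basic}(2) we can choose the degrees of new indeterminates $y_i,y_i'$ so that neither $f=f_1y_1f_2\cdots y_{q-1}f_q$ nor $F=fy_1'f\cdots y'_{\nu-1}f$ is an identity of $A$. All values of $f$ on $B$ lie in $J_G(B)$, so $F\in Id_G(B)$. This is a contradiction.
\end{proof}

To lift the embedding to $B$ we use the usual proof of the Wedderburn principal theorem, keeping track of degrees.

\begin{lem}\label{lem:lift}
Let $A=\KK^\alpha H\otimes M_{\bar s}(\KK)$ with $p\nmid|H|$. Let $C\to A$ be a graded surjection with $C$ finite dimensional and with nilpotent kernel $I$. Then it has a right inverse which is a graded homomorphism.
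\end{lem}
\begin{proof}
By induction on the nilpotency index we may assume $I^2=0$. Replacing $C$ by $uCu$, where the idempotent $u\in C_e$ lifts $1$, we may assume that $I$ is a unital $A$-bimodule. Let $\sigma:A\to C$ be a graded linear section, and put $c(a,b)=\sigma(a)\sigma(b)-\sigma(ab)\in I$. Associativity gives
\[
y\,c(a,b)-c(ya,b)+c(y,ab)-c(y,a)\,b=0\qquad(y,a,b\in A).
\]
For $\lambda=(h,i)$ put $x_\lambda=|H|^{-1}V_h\otimes E_{i,1}$ and $y_\lambda=V_h^{-1}\otimes E_{1,i}$. Then $\sum x_\lambda y_\lambda=1$, and $\sum ax_\lambda\otimes y_\lambda=\sum x_\lambda\otimes y_\lambda a$ for all $a\in A$. Since $\deg(x_\lambda)\deg(y_\lambda)=e$, the map $\tau(a)=\sum x_\lambda c(y_\lambda,a)$ is graded. Put $y=y_\lambda$ in the displayed equation, multiply on the left by $x_\lambda$, and sum. This gives $c(a,b)=a\tau(b)-\tau(ab)+\tau(a)b$, so $\sigma-\tau$ is a graded homomorphism.
\end{proof}

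\begin{proof}[Proof of parts 2 and 3 of Theorem \ref{thm:main}]
Either embedding implies the inclusion of the ideals. Conversely, assume $Id_G(B)\subseteq Id_G(A)$. Each of the $n$ simple summands of $A$ satisfies the graded identities of $B$, so it embeds in $B/J_G(B)$ by Lemma \ref{lem:component}. Under the hypothesis of part 3, apply Lemma \ref{lem:lift} to the preimage in $B$ of this copy of the summand; we get an embedding of the summand in $B$. Using a separate direct factor for each summand finishes the proof.
\end{proof}

\begin{example}\label{ex:modular}
Let $A=\KK^\alpha H\otimes M_{\bar s}(\KK)$ be any $G$-simple algebra with $p\mid|H|$. We construct a finite dimensional $B$ with a unit such that $Id_G(B)\subseteq Id_G(A)$, while $A$ embeds in no power of $B$.

Let $Z$ be the $\KK H$-module coinduced from the trivial module of a subgroup of order $p$. By Shapiro's lemma there is a normalized cocycle $c\in Z^2(H,Z)$ which is not a coboundary. The group $H$ acts on the commutative algebra $Q=\KK\oplus Z$, where $Z^2=0$. Form the crossed product $\tilde D=\bigoplus_hQ\tilde V_h$ with
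\[
\tilde V_hq=h(q)\tilde V_h,\qquad\tilde V_h\tilde V_{h'}=\alpha(h,h')\bigl(1+c(h,h')\bigr)\tilde V_{hh'},
\]
and let $B=\tilde D\otimes M_{\bar s}(\KK)$. There is a graded surjection $\pi:B\to A$ whose kernel has square zero, so $Id_G(B)\subseteq Id_G(A)$.

If $A$ embeds in a power of $B$, then by simplicity there is a graded embedding $\varphi:A\to B$. Since $A$ is simple and not nilpotent, $\pi\varphi$ is an automorphism, and we may assume it is the identity. The idempotents $\varphi(1\otimes E_{1,1})$ and $1\otimes E_{1,1}$ of $B_e$ are congruent modulo $\ker\pi$, so they are conjugate by an element of $1+(\ker\pi)_e$. We may thus assume that they are equal. Then $\varphi(V_h\otimes E_{1,1})=(1+m_h)\tilde V_h\otimes E_{1,1}$ with $m_h\in Z$. Multiplicativity gives $c(h,h')=m_{hh'}-m_h-h(m_{h'})$, contrary to the choice of $c$.
\end{example}

We close the section with fields that are not algebraically closed. Over infinite fields some extension of scalars is unavoidable, as the real quaternions and $M_2(\mathbb R)$ show.

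\begin{cor}\label{cor:fields}
Let $G$ be any group, $k$ any field, and $A,B$ finite dimensional $G$-simple $k$-algebras.
\begin{enumerate}
\item If $k$ is finite, then $Id_G(B)\subseteq Id_G(A)$ iff $A\hookrightarrow_GB$.
\item If $k$ is infinite and $\bar B=B\otimes_k\bar k$, then $Id_G(B)\subseteq Id_G(A)$ iff $A$ has a graded $k$-algebra embedding in $\bar B/J_G(\bar B)$.
\end{enumerate}
\end{cor}
\begin{proof}
Over an infinite field, the identities of $C\otimes_k\bar k$ are the $\bar k$-linear combinations of the identities of $C$. So in both parts the embedding implies the inclusion. Assume the inclusion.

For finite $k$, take a homogeneous basis $a_1,\dots,a_r$ of $A$ with degrees $g_i$. The set $\Phi=B_{g_1}\times\dots\times B_{g_r}$ is finite. Let $R$ be the graded subalgebra of $B^\Phi$ generated by the $r$ coordinate functions. Every relation among them is a graded identity of $B$, so $A$ is a graded quotient of $R$. By Lemma \ref{lem:quotients}, $A$ is detected by $B$ and hence embeds in it.

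For infinite $k$, let $A'$ be a $G$-simple quotient of the unital algebra $A\otimes_k\bar k$. The map $A\to A'$ is non-zero, hence injective. Since $Id_G(\bar B)\subseteq Id_G(A')$, Lemma \ref{lem:component} embeds $A'$ in $\bar B/J_G(\bar B)$.
\end{proof}

\section{Grassmann Envelopes}\label{sec:grassmann}

In this section $p=0$, and $E=E_0\oplus E_1$ is the unital Grassmann algebra on countably many generators. A $G\times\ZZ_2$-graded algebra $A$, with even part $A_0$ and odd part $A_1$, has the $G$-graded envelope $E(A)=A_0\otimes E_0\oplus A_1\otimes E_1$. For finite $G$, envelopes of graded simple algebras are the models of graded verbally prime $T$-ideals \cite{AK1}. Equality of identities of envelopes is studied in \cite{AK2,BY2}. The next theorem, together with Theorem \ref{thm:simple}, determines the inclusions. Note that the identities in condition 3 do not involve the parity.

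\begin{thm}
Let $G$ be any group, and let $A,B$ be finite dimensional $G\times\ZZ_2$-graded algebras with $A$ graded simple. The following are equivalent.
\begin{enumerate}
\item $A\hookrightarrow_{G\times\ZZ_2}B$.
\item $E(A)\hookrightarrow_GE(B)$.
\item $Id_G(E(B))\subseteq Id_G(E(A))$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3). Let $P=B\otimes E$, with the product
\[
(b\otimes\theta)(b'\otimes\theta')=(-1)^{|\theta||b'|}\,bb'\otimes\theta\theta'
\]
and the degrees $\deg(b\otimes\theta)=(\deg_Gb,\,|b|+|\theta|)$. Multiplying $B_1\otimes E_1$ by $\sqrt{-1}$ identifies $E(B)$ with the even part $P_0$ of $P$. After adjoining a unit to $B$, we may multiply elements of $P$ by elements $\eta=1\otimes\eta$ of $E$. Homogeneous such elements commute with $P_0$.

We first use Kemer's sign twist to show that $Id_{G\times\ZZ_2}(P)\subseteq Id_{G\times\ZZ_2}(A)$. It is enough to consider a multilinear identity $F(x_1,\dots,x_n)$ of $P$. Multiply each monomial of $F$ by the sign of the order in which its odd indeterminates appear, and then forget the parities. Call the resulting $G$-graded polynomial $F^*$. Let $u_i\in P_0$ have the $G$-degree of $x_i$. Put $\eta_i=1$ for even $x_i$, and for odd $x_i$ let the $\eta_i$ be distinct generators of $E$ that occur in no $u_j$. Then
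\[
0=F(\eta_1u_1,\dots,\eta_nu_n)=\eta_1\cdots\eta_n\,F^*(u_1,\dots,u_n).
\]
So $F^*\in Id_G(E(B))\subseteq Id_G(E(A))$. For a graded assignment $a_i\in A$ of $F$ we now get
\[
0=F^*(a_1\otimes\eta_1,\dots,a_n\otimes\eta_n)=F(a_1,\dots,a_n)\otimes\eta_1\cdots\eta_n ,
\]
and therefore $F$ is an identity of $A$.

Next, suppose that a homogeneous $f(x_1,\dots,x_r)$ is a $G\times\ZZ_2$-graded identity of $B$ but not of $A$. Put $q=r\dim B$. By Lemma \ref{lem:basic}(2), for suitable degrees of the $y_i$, the polynomial $F=fy_1f\cdots y_qf$ is not an identity of $A$. Here all $q+1$ copies of $f$ are in the same indeterminates.

In a graded assignment in $P$ we have $x_i=\sum_jb_j\otimes\theta_{i,j}$, where the $b_j$ form a homogeneous basis of $B$ and each $\theta_{i,j}$ is even or odd. The odd $\theta_{i,j}$ are at most $q$ in number, so they generate an ideal $\mathfrak n$ of $E$ with $\mathfrak n^{q+1}=0$. Modulo $B\otimes\mathfrak n$, each $x_i$ is congruent to an element of the same degree in $B\otimes E_0$. This subalgebra is an ordinary scalar extension of $B$, so it satisfies $f$. Hence the value of $f$ lies in $B\otimes\mathfrak n$, and the value of $F$ is zero. Thus $F$ is an identity of $P$, and so of $A$, which is a contradiction.

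We conclude that $Id_{G\times\ZZ_2}(B)\subseteq Id_{G\times\ZZ_2}(A)$, and (1) follows from Theorem \ref{thm:main}(3).
\end{proof}

\section{Algebras with Other Operations}\label{sec:other}

We return to an arbitrary finite signature and an arbitrary characteristic. The lifting over $\KK[[z]]$ in the next proof is the familiar mechanism behind the stability of semisimple subalgebras under deformation; compare \cite{PR}.

\begin{thm}\label{thm:split}
Let $A,B$ be finite dimensional $\Omega$-algebras with $A$ simple. Assume that every surjective homomorphism $C\to A$, where $C$ is finite dimensional and $Id(B)\subseteq Id(C)$, has a right inverse which is a homomorphism. Then $A$ embeds in $B$ iff $Id(B)\subseteq Id(A)$.
\end{thm}
\begin{proof}
Let $\mathcal V$ be the closed class of finite dimensional algebras satisfying the identities of $B$. If $C'\to C$ is a surjection in $\mathcal V$, then every embedding of $A$ in $C$ lifts to $C'$. To see this, apply the hypothesis to the preimage of $A$.

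Let $\XX$ be the class of algebras in $\mathcal V$ that admit no non-zero homomorphism from $A$. It is closed under subalgebras, and by the previous paragraph under quotients. In each dimension it is defined by a first order property, because $\mathcal V_n$ is cut out by finitely many equations.

We check the hypothesis of Lemma \ref{lem:curve}. Let $\Lambda$ be free of finite rank over $\KK[[z]]$, and suppose that $\Lambda\otimes\LL$ has this property. The structure constants of $\Lambda$ satisfy the equations of $\mathcal V_n$, so each $\Lambda/z^j\Lambda$, as a $\KK$-algebra, is in $\mathcal V$. An embedding $A\to\Lambda/z\Lambda$ would lift successively to all the $\Lambda/z^j\Lambda$, and hence to $\Lambda$. This would give a non-zero homomorphism $A\otimes\LL\to\Lambda\otimes\LL$, which does not exist. So $\Lambda/z\Lambda\in\XX$, and $\XX$ is closed.

Now assume $Id(B)\subseteq Id(A)$. Since $A\notin\XX$, Theorem \ref{thm:closed} gives $B\notin\XX$, so $A$ embeds in $B$. The converse is clear.
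\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Each of the four kinds of algebras is defined by identities in a finite signature; for a Hopf action, take one unary operation for each element of a basis of the Hopf algebra. We use the following published fact. Every finite dimensional algebra $C$ of one of these kinds is the direct sum of a solvable ideal and a subalgebra which is a direct product of simple algebras, with ideals, subalgebras and simplicity referring to all the operations.

For involutions this is Taft's invariant Wedderburn theorem \cite{Ta}. For Hopf actions it combines the invariance of the radical \cite{Li}, the existence of an invariant complement \cite{SV}, and the decomposition of that complement into simple factors; see \cite{Go}. For Lie algebras it is Levi's theorem \cite[Chapter III]{J1}. For Jordan algebras it is the Albert-Penico-Taft theorem \cite[Chapter VII]{J2}.

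A surjection $C\to A$ kills the solvable ideal, since $A$ is simple and $A^2=A$. It is therefore non-zero on one of the simple factors, and maps this factor isomorphically onto $A$. Thus Theorem \ref{thm:split} applies.
\end{proof}

Without a hypothesis of this kind the embedding theorem fails, even when both algebras are simple and associative. The first example comes from a quotient, and the other two come from limits.

\begin{example}[Derivations]
Equip $M_n(\KK)$ with the derivation $[J_n,-]$, where $J_n$ is the nilpotent Jordan block. The block upper triangular matrices with blocks of sizes $2,1$ form a subalgebra of $M_3(\KK)$ that maps onto $M_2(\KK)$, compatibly with the derivations. So $M_2(\KK)$ satisfies the differential identities of $M_3(\KK)$. An embedding would send $1$ to a non-zero idempotent commuting with $J_3$, that is, to $1$. But $M_2(\KK)$ has no unital embedding in $M_3(\KK)$.
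\end{example}

\begin{example}[Involutions in characteristic $2$]
Let $p=2$, and let $C_\lambda$ be $M_2(\KK)$ with the involution $x^*=Q_\lambda^{-1}x^TQ_\lambda$, where $Q_\lambda=\left(\begin{smallmatrix}\lambda&1\\1&0\end{smallmatrix}\right)$. Rescaling the basis shows that $C_\lambda\cong C_1$ for $\lambda\ne0$. Hence the limit $C_0$ satisfies the identities of $C_1$. Every $x+x^*$ is central in $C_0$, while $E_{1,1}+E_{1,1}^*$ is not central in $C_1$. The two algebras have the same dimension and are not isomorphic, so $C_0$ does not embed in $C_1$.
\end{example}

\begin{example}[Semigroup gradings]
Let $S=\{1,2,3\}$ with the product $st=t$. Let $w_1,w_2$ be the coordinate functions on $\KK^2$, and put $w_3=w_1+\lambda w_2$. Define the associative $S$-graded algebra $C_\lambda=\bigoplus_{s\in S}\KK^2\otimes\epsilon_s$ by
\[
(v\otimes\epsilon_s)(v'\otimes\epsilon_t)=w_s(v')\,v\otimes\epsilon_t .
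\]
It is graded simple for every $\lambda$, since $w_1,w_2$ have no common non-trivial zero. For $\lambda\ne0$, rescaling the second coordinate and $\epsilon_2$ gives $C_\lambda\cong_SC_1$. Hence $Id_S(C_1)\subseteq Id_S(C_0)$. The components of degrees $1$ and $3$ have the same right annihilator in $C_0$, but not in $C_1$. So these algebras of dimension $6$ are not isomorphic, and $C_0$ does not embed in $C_1$. In contrast with the isomorphism theorem of \cite{BY}, the group in Theorem \ref{thm:main} therefore cannot be replaced by a semigroup.
\end{example}

\end{document}
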